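\documentclass[reqno,11pt]{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\Mk}{\mathbb{M}_\kappa}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

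\begin{document}

\title[Stability on Cartan--Hadamard manifolds]{Sharp quantitative stability of the Sobolev and Poincar\'e--Sobolev inequalities on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Cartan--Hadamard manifold of dimension $n\ge3$ with sectional curvature at most $-1$. By the recent solution of the Cartan--Hadamard conjecture,
\[
S\Big(\int_M|u|^{p+1}\dd v\Big)^{\frac2{p+1}}\le\int_M\big(|\nabla u|^2-\lambda u^2\big)\dd v
\]
holds with the best constant $S$ of the hyperbolic space. We prove the sharp quantitative stability of this inequality, with a constant that depends on $n,p,\lambda$ and not on $M$. No lower bound on the curvature is assumed. The deficit is shown to be comparable, from above and from below, to an explicit remainder. This remainder measures both how far $u$ is from a bubble and how far $M$ is from the hyperbolic space around the centre of that bubble. In particular the deficit controls the squared energy distance to a finite dimensional family of functions, and it controls the excess of volume and of Ricci curvature linearly. The same results hold for the Sobolev inequality with the Euclidean constant on every Cartan--Hadamard manifold. The theorems of Bianchi--Egnell and of Bhakta--Ganguly--Karmakar--Mazumdar are the cases $M=\R^n$ and $M=\hn$. We give applications to almost critical points and to the extinction time of the fast diffusion flow.
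\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Once the equality cases of a sharp inequality are known, one asks whether near equality forces a function to be near an extremal, and at what rate. For the Sobolev inequality
\[
S(\R^n)\Big(\int_{\R^n}|u|^{2^\star}\dd x\Big)^{2/2^\star}\le\int_{\R^n}|\nabla u|^2\dd x,\qquad 2^\star=\frac{2n}{n-2},\quad n\ge3,
\]
the extremals are the bubbles of Aubin and Talenti \cite{Au,Ta}. The question was raised by Brezis and Lieb \cite{BL} and answered by Bianchi and Egnell \cite{BE}. An explicit constant was found in \cite{DEFFL}.

On the hyperbolic space $\hn$ the counterpart is the Poincar\'e--Sobolev inequality, whose extremals were classified by Mancini and Sandeep \cite{MS}. Its sharp stability is due to Bhakta, Ganguly, Karmakar and Mazumdar \cite{BGKM}. Later work treats several bubbles \cite{BGKM2,WYY} and the optimal stability constant \cite{LSW}. All of these results concern a single, highly symmetric space. The purpose of this article is to prove sharp stability on all Cartan--Hadamard manifolds at once.

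Let $\mathbb M_0=\R^n$ and $\mathbb M_1=\hn$. We fix $n\ge3$ and work under one of the following hypotheses.
\begin{itemize}
\item[\bf(H0)] $\kappa=0$, $\lambda=0$ and $p=2^\star-1$.
\item[\bf(H1)] $\kappa=1$, and either $1<p<2^\star-1$ and $\lambda<\frac{(n-1)^2}4$, or $p=2^\star-1$, $n\ge4$ and $\frac{n(n-2)}4<\lambda<\frac{(n-1)^2}4$.
\end{itemize}
Throughout, $(M,g)$ is a smooth, complete, simply connected $n$-manifold with sectional curvature at most $-\kappa$. We let $\HH(M)$ be the completion of $C_c^\infty(M)$ in the norm
\[
\|u\|_\lambda^2=\int_M\big(|\nabla u|^2-\lambda u^2\big)\dd v .
\]
Under (H1) this is $H^1(M)$, because the spectrum of $-\Delta$ lies above $(n-1)^2/4$.

Let $S$ be the infimum of $\|u\|_\lambda^2/\|u\|_{p+1}^2$ on the model space $\Mk$. It is attained by a positive, radial, decreasing function $\U=\U(r)$, which we normalize by
\[
-\Delta\U-\lambda\,\U=\U^p\ \text{ on }\Mk,\qquad \|\U\|_\lambda^2=\int_{\Mk}\U^{p+1}=S^{\frac{p+1}{p-1}}=:\mm .
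\]
Under (H0) we take $\U(r)=(n(n-2))^{\frac{n-2}4}(1+r^2)^{-\frac{n-2}2}$.

The following theorem was known as the generalized Cartan--Hadamard conjecture. It is due to Kleiner \cite{Kl} for $n=3$ and to Croke \cite{Cr} for $n=4$, $\kappa=0$. The general case was obtained in 2026; see \cite{OAI} and also \cite{CGW,ADNR}.

\begin{theorema}\label{thA}
Every set of finite volume and finite perimeter in $M$ has perimeter at least that of a ball of the same volume in $\Mk$.
\end{theorema}

\noindent{\bf Poincar\'e--Sobolev inequality on Cartan--Hadamard manifolds.}
By symmetrization, Theorem \ref{thA} gives
\begin{equation}\label{PS}
\delta(u):=\|u\|_\lambda^2-S\|u\|_{p+1}^2\ge0\qquad\text{for all }u\in\HH(M).
\end{equation}
Three remarks explain what a stability theorem for \eqref{PS} can say.
\begin{itemize}
\item[(i)] Under (H0), $S$ is the best constant on every $M$, as concentrating functions show. Under (H1) it is the best constant if, for instance, $M$ contains arbitrarily large hyperbolic balls.
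\item[(ii)] If $M$ is not the model space, no nonzero function gives equality (see \cite{MuS} for (H0), and Theorem \ref{th3} below). So there is no manifold of optimizers, and the deficit has to detect the geometry.
\item[(iii)] The function $\U(d(o,\cdot))$ need not lie in $\HH(M)$, since the volume of $M$ may grow arbitrarily fast.
\end{itemize}

We now define the remainder. Under (H1), a \emph{centre} is a point $z=o\in M$, and $\U_z=\U(r)$ with $r=d(o,\cdot)$. Under (H0), a centre is a pair $z=(o,\sigma)\in M\times(0,\infty)$, and $\U_z=\sigma^{-\frac{n-2}2}\U(r/\sigma)$. Let $\sn r=r$ if $\kappa=0$ and $\sn r=\sinh r$ if $\kappa=1$, and let $\ct=\sn'/\sn$. In polar coordinates about $o$ write $\dd v=J_o\sn^{n-1}r\dd r\dd\omega$. Then $J_o\ge1$, with $J_o\equiv1$ only on the model space. Set
\[
\D_z(u):=\|u\|_\lambda^2-\int_M\U_z^{p-1}u^2\,J_o^{-1}\dd v .
\]
By Lemma \ref{lemD}, this is a sum of three nonnegative terms:
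\begin{equation}\label{three}
\begin{split}
\D_z(u)={}&\int_M\big|\nabla u-u\nabla\log\U_z\big|^2\dd v
+\int_M\big(\Delta r-(n-1)\ct r\big)\,|\nabla\log\U_z|\,u^2\dd v\\
&+\int_M\big(1-J_o^{-1}\big)\,\U_z^{p-1}u^2\dd v .
\end{split}
\end{equation}
The first vanishes only when $u$ is a multiple of $\U_z$. The other two are the defects in the Laplacian and volume comparison theorems. Our main result says that these three terms account for the whole deficit.

\begin{theorem}\label{th1}
Assume {\rm(H0)} or {\rm(H1)}. There is a constant $C=C(n,p,\lambda)$ such that, for every $M$ and every $u\in\HH(M)$,
\[
\delta(u)\le\min_z\D_z(u)\le C\,\delta(u).
\]
\end{theorem}

Since the estimate is two-sided, it is optimal up to the constant on each manifold.

To put it in the form of Bianchi and Egnell, let $\mu_1(z)$ be the first eigenvalue, and $\Phi_z>0$ a first eigenfunction, of the linear problem
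\begin{equation}\label{eig}
-\Delta\Phi-\lambda\Phi=\mu\,\U_z^{p-1}J_o^{-1}\,\Phi,\qquad\Phi\in\HH(M).
\end{equation}
We always have $\mu_1(z)\ge1$. Put $\mathcal Z(M)=\{c\,\Phi_z: c\in\R,\ z\text{ a centre}\}$. On the model space $\mu_1(z)=1$ and $\Phi_z=\U_z$, so $\mathcal Z(\Mk)$ is the set of extremals.

\begin{theorem}\label{th2}
Assume {\rm(H0)} or {\rm(H1)}. There is $C=C(n,p,\lambda)$ such that, for every $M$ and every $u\in\HH(M)$,
\[
\delta(u)\le\inf_z\Big\{\inf_{c\in\R}\|u-c\,\Phi_z\|_\lambda^2+\Big(1-\frac1{\mu_1(z)}\Big)\|u\|_\lambda^2\Big\}\le C\,\delta(u).
\]
In particular $\dist(u,\mathcal Z(M))^2\le C\,\delta(u)$.
\end{theorem}

Our third result is the stability of the manifold. For $R\ge1$ and a unit vector $\omega\in T_oM$, let
\[
\mathcal K_R(o,\omega)=\int_0^R\big|\Ric(\partial_r,\partial_r)+(n-1)\kappa\big|\,\sn^2r\dd r ,
\]
the integral being taken along the geodesic $r\mapsto\exp_o(r\omega)$.

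\begin{theorem}\label{th3}
Assume {\rm(H0)} or {\rm(H1)}. Let $0\ne u\in\HH(M)$ and let $z$ minimize $\D_z(u)$. Under {\rm(H0)}, rescale so that $\sigma=1$. Identify $M$ with $\Mk$ by polar coordinates about $o$, and let $\dd v_0$ be the volume element of $\Mk$. Then
\begin{align}
\inf_{c\in\R}\int\U^{p-1}(u-c\,\U)^2\dd v_0&\le C\,\delta(u),\label{g1}\\
\int\big(1-J_o^{-1}\big)\,\U^{p+1}\dd v_0&\le C\,\delta(u)/\|u\|_\lambda^2,\label{g2}\\
\int_{\Sp}\min\{1,\mathcal K_R(o,\omega)\}\dd\omega&\le C_R\,\delta(u)/\|u\|_\lambda^2,\label{g3}
\end{align}
where $C$ depends only on $n,p,\lambda$, and $C_R$ also on $R$.
\end{theorem}

\begin{corollary}\label{cor1}
Assume {\rm(H1)} and let $S(M)=\inf_{u\ne0}\|u\|_\lambda^2/\|u\|_{p+1}^2$ be the best constant of $M$. Then
\[
1-\frac S{S(M)}\le\inf_{o\in M}\Big(1-\frac1{\mu_1(o)}\Big)\le C\Big(1-\frac S{S(M)}\Big),
\]
\[
\inf_{o\in M}\int_{\Sp}\min\{1,\mathcal K_R(o,\omega)\}\dd\omega\le C_R\Big(1-\frac S{S(M)}\Big).
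\]
\end{corollary}

The linear rate in the last estimate cannot be improved. If $M$ has constant curvature $-(1+t)^2$ with $t>0$ small, then $\mathcal K_R$ is comparable to $t$, while $S(M)-S=O(t)$ by scaling.

Let us compare with what is known on manifolds. On a fixed closed manifold there are quantitative results for the Yamabe functional \cite{ENS}. Their constants depend on the manifold, and the quadratic rate can fail \cite{ENS,Fr}. Under lower Ricci bounds, Nobili and Violo \cite{NV} proved stability without a rate. For Cartan--Hadamard manifolds we are aware only of results on the equality case, such as \cite{MuS}. To the best of our knowledge, neither a quantitative nor a uniform qualitative stability theorem was available for \eqref{PS}.

Our proof uses Theorem \ref{thA} only through the P\'olya--Szeg\H o inequality. The constant $C$ comes from an argument by contradiction and is not explicit. We do not treat the stability of the isoperimetric inequality itself.

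\subsection{Main hurdles and novelty of the proof}
The proofs in \cite{BE,BGKM} combine a local expansion with concentration compactness modulo the symmetry group. Here there is no such group, and the class of manifolds is not compact. We keep the two-step scheme, but each step needs a different argument.
\begin{itemize}
\item \emph{Finding a centre.} We test the second variation with balanced conformal coordinates. This device is due to Hersch \cite{Her}, and Frank and Lieb \cite{FL} used it to find sharp constants. Balanced test functions also appear in \cite{ADNR}. The device needs a conformally invariant problem, which \eqref{PS} under (H1) is not. We therefore compose $u$ with a fixed function $\Theta$. This turns almost extremals of \eqref{PS} into almost extremals of another inequality, whose bubble is a power of $\cosh r$.
\item \emph{The local expansion.} Transplanting a function to $\Mk$ can increase its energy by an arbitrarily large factor. We only have $|\nabla_0w|\le J_o|\nabla w|$, with no upper bound on $J_o$. The last term of \eqref{three} makes up for this: where $J_o$ is large, it gives an $L^1$ bound on the gradient that is of higher order. The result is a Poincar\'e inequality and a compactness property, both uniform in $M$.
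\end{itemize}
The remainder $\D_z$ is in the spirit of the strong isoperimetric inequality of Fusco and Julin \cite{FJ} and of Carlen's use of duality \cite{Ca}.

Section \ref{s2} collects the preliminaries. Section \ref{s3} contains the Poincar\'e inequality and the spectral gap for \eqref{eig}. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s4}, and Theorem \ref{th3} in Section \ref{s5}. Section \ref{s6} gives the applications.

\section{Geometric and functional analytic preliminaries}\label{s2}

Constants $C$ depend only on $n,p,\lambda$ and on any subscripts shown. They never depend on $M$.

\subsection{Polar coordinates}
Fix a centre $z$. Under (H0), replacing $g$ by $\sigma^{-2}g$ and $u$ by $\sigma^{(n-2)/2}u$ changes none of $\|u\|_\lambda$, $\|u\|_{p+1}$, $\D_z(u)$. So once a centre is fixed we always take $\sigma=1$, and we write $\U,J,\D$ for $\U_z,J_o,\D_z$.

Polar coordinates $(r,\omega)$ about $o$ identify $M$ with $\Mk$. Thus $M$ carries the two metrics
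\[
g=\dd r^2+g_r,\qquad g_0=\dd r^2+\sn^2r\,g_{\Sp}.
\]
The subscript $0$ refers to $g_0$, and $B_R=\{r<R\}$. By Rauch's theorem, the eigenvalues $\ell_1^2,\dots,\ell_{n-1}^2$ of $g_r$ with respect to $\sn^2r\,g_{\Sp}$ are at least $1$, and $J=\prod\ell_j$. Hence
\begin{equation}\label{grad}
\dd v=J\dd v_0,\qquad|\partial_rf|\le|\nabla f|,\qquad|\nabla_0f|\le J\,|\nabla f| .
\end{equation}
Since $1-\prod\ell_j^{-2}\le\sum(1-\ell_j^{-2})$, the components of $\omega$ satisfy
\begin{equation}\label{omega}
\sum_{i=1}^n|\nabla\omega_i|^2=\frac1{\sn^2r}\sum_{j=1}^{n-1}\ell_j^{-2}\le\frac{n-2+J^{-2}}{\sn^2r}.
\end{equation}
By Hessian comparison, $\mathcal A:=\nabla^2r-\ct r\,(g-\dd r^2)\ge0$. Its trace is
\[
\eta:=\Delta r-(n-1)\ct r=\partial_r\log J\ge0 .
\]

\subsection{Symmetrization}
Let $f\ge0$ be Lipschitz with compact support in $M$. Let $f^*$ be the radial nonincreasing function on $\Mk$ that is equimeasurable with $f$ (with respect to $\dd v$ on $M$). Theorem \ref{thA} and the coarea formula give the P\'olya--Szeg\H o inequality
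\begin{equation}\label{PSz}
\int_{\Mk}|\nabla_0f^*|^2\dd v_0\le\int_M|\nabla f|^2\dd v ;
\end{equation}
see \cite[Chapter 8]{He}. This proves \eqref{PS}. We shall also use the Hardy--Littlewood inequality $\int f_1f_2\le\int f_1^*f_2^*$, and the fact that rearrangement is a contraction in $L^2$.

\subsection{The model spaces}
We need the following known facts.

\begin{theorema}\label{thB}
{\rm(a)} {\rm\cite{MS}} Under {\rm(H1)}, every positive solution in $H^1(\hn)$ of $-\Delta u-\lambda u=u^p$ is a translate of $\U$. Moreover $r^{-1}\log\U(r)\to-\gamma$, where $\gamma=\frac{n-1}2+\big(\frac{(n-1)^2}4-\lambda\big)^{1/2}$.

{\rm(b)} {\rm\cite{BE,GS,BGKM}} If $\Psi\in\HH(\Mk)$ and $\int\U^p\Psi=0$, then $\|\Psi\|_\lambda^2\ge p\int\U^{p-1}\Psi^2$. Equality holds only on the space $\mathcal N$ spanned by $\U'\omega_1,\dots,\U'\omega_n$ and, under {\rm(H0)}, also by $\frac{n-2}2\U+r\,\U'$.

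{\rm(c)} {\rm\cite[Theorem 1.1]{BGKM}} Under {\rm(H1)}, $\inf_{c,z}\|u-c\,\U_z\|_\lambda^2\le C\delta(u)$ for $u\in H^1(\hn)$.
\end{theorema}

Under (H1) we also have
\begin{equation}\label{logder}
C^{-1}\tanh r\le-\frac{\U'}{\U}\le C\tanh r,\qquad\lim_{r\to\infty}\frac{\U'}{\U}=-\gamma .
\end{equation}
Indeed, suppose that $\U''(0)=0$, or that $\U'(r_0)=0$ for some $r_0>0$; by monotonicity the latter forces $\U''(r_0)=0$. Then $\lambda\,\U+\U^p$ vanishes at that point, and $\U$ is constant by ODE uniqueness, which is false. Next, $y=-\U'/\U>0$ solves $y'=y^2-(n-1)y\coth r+\lambda+\U^{p-1}$. It does not blow up, so it is bounded and converges to a root of $y^2-(n-1)y+\lambda$. By (a) this root is $\gamma$.

\subsection{The remainder}
From now on we write
\[
w=u/\U,\qquad\dd\nu=\U^{p+1}\dd v_0 .
\]
The measure $\nu$ has mass $\mm$ and does not depend on $M$. By definition, $\|u\|_\lambda^2=\D(u)+\int w^2\dd\nu$.

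\begin{lemma}\label{lemD}
For $u\in\HH(M)$ we have $\delta(u)\le\D(u)\le\|u\|_\lambda^2$ and
\begin{equation}\label{rep}
\D(u)=\int\U^2|\nabla w|^2\dd v+\int\eta\,\U|\U'|\,w^2\d v+\int(J-1)\,w^2\dd\nu .
\end{equation}
Moreover, $z\mapsto\D_z(u)$ attains its minimum, and $u\mapsto\min_z\D_z(u)$ is continuous on $\HH(M)$.
\end{lemma}

\begin{proof}
By H\"older's inequality and $\dd v_0\le\dd v$,
\begin{equation}\label{holder}
\int w^2\dd\nu\le\mm^{\frac{p-1}{p+1}}\Big(\int|u|^{p+1}\dd v_0\Big)^{\frac2{p+1}}\le S\|u\|_{p+1}^2 .
\end{equation}
This gives $\delta\le\D$, and $\D(u)\le\|u\|^2_\lambda$ is clear. On $M$ we have $-\Delta\U-\lambda\,\U=\U^p+\eta|\U'|$. If $u$ has compact support, we multiply by $\U w^2$ and integrate by parts to get
\begin{equation}\label{gs}
\|u\|_\lambda^2=\int\U^2|\nabla w|^2\dd v+\int\big(\U^{p+1}+\eta\,\U|\U'|\big)w^2\dd v .
\end{equation}
All terms are nonnegative, so \eqref{gs} extends to $\HH(M)$ by density. This is \eqref{rep}.

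Each $\D_z^{1/2}$ is a seminorm bounded by $\|\cdot\|_\lambda$, which gives the continuity in $u$. Finally, $z\mapsto\int\U_z^{p-1}u^2J_o^{-1}\dd v$ is continuous and tends to $0$ as $z$ leaves compact sets. This is immediate for $u\in C_c^\infty(M)$ (as $\sigma\to0$, use $\U_z^{p-1}\le Cr^{-2}$ and dominated convergence in polar coordinates). It follows for all $u$ by \eqref{holder} and density. Hence this function attains its maximum.
\end{proof}

\section{A uniform Poincar\'e inequality and the spectral gap}\label{s3}

By \eqref{grad} and \eqref{rep}, for every $R\ge1$,
\begin{equation}\label{loc}
\int_{B_R}J^{-1}|\nabla_0w|^2\dd v_0+\int_{B_R}(J-1)\,w^2\dd v_0\le C_R\,\D(u).
\end{equation}
The weight in the first integral may degenerate. The next lemma shows that the second integral compensates for this.

\begin{lemma}\label{lemP}
Let $u$ be Lipschitz with compact support, let $\eps=\D(u)^{1/2}$, and let $c$ be a median of $w$ on $B_1$ with respect to $\dd v_0$. Then, for $R\ge1$,
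\begin{equation}\label{P12}
\|w-c\|_{L^{\frac{2n}{n-1}}(B_R,\dd v_0)}\le C_R\,\eps,\qquad\int_{\{r>R\}}(w-c)^2\dd\nu\le\vartheta(R)\,\eps^2,
\end{equation}
where $\vartheta$ depends only on $n,p,\lambda$ and $\vartheta(R)\to0$ as $R\to\infty$. Consequently there is $C_0=C_0(n,p,\lambda)$ such that
\begin{equation}\label{P3}
\inf_{c\in\R}\int(w-c)^2\dd\nu\le C_0\,\D(u)\qquad\text{for all }u\in\HH(M).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: the estimate on $B_R$.} In this step all norms are taken on $B_R$ with respect to $\dd v_0$. Let $c_R$ be a median of $w$ on $B_R$, and set
\[
\Upsilon(t)=\int_{c_R}^t\min\{|\tau-c_R|,|\tau|\}\dd\tau .
\]
On an interval of length $L$, the distance to a set of two points has integral at least $L^2/8$. Hence $|\Upsilon(t)|\ge(t-c_R)^2/8$. Also, $0$ is a median of $\Upsilon(w)$. The Sobolev--Poincar\'e inequality for $W^{1,1}(B_R,g_0)$ therefore gives
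\begin{align*}
\|w-c_R\|_{\frac{2n}{n-1}}^2&\le C_R\|\nabla_0\Upsilon(w)\|_1\\
&\le C_R\int_{B_R\cap\{J\le2\}}|w-c_R|\,|\nabla_0w|\dd v_0+C_R\int_{B_R\cap\{J>2\}}|w|\,|\nabla_0w|\dd v_0 .
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{loc}, the first integral is at most $C_R\,\eps\|w-c_R\|_2$. Since $J\le2(J-1)$ where $J>2$, the second is at most
\[
\Big(\int_{B_R}J^{-1}|\nabla_0w|^2\dd v_0\Big)^{1/2}\Big(2\int_{B_R}(J-1)w^2\dd v_0\Big)^{1/2}\le C_R\,\eps^2 .
\]
As $\frac{2n}{n-1}>2$, we conclude that $\|w-c_R\|_{\frac{2n}{n-1}}\le C_R\,\eps$. Comparing this on $B_1$ with the case $R=1$ gives $|c_R-c|\le C_R\,\eps$. The first estimate in \eqref{P12} follows.

{\bf Step 2: the tail.} Let $\mathcal R(r)=\int_{1/2}^r(\U^2\sn^{n-1})^{-1}$. For $\frac12\le\rho\le1\le r$,
\[
|w(r,\omega)-w(\rho,\omega)|^2\le\mathcal R(r)\int_0^\infty|\partial_rw(t,\omega)|^2\,\U^2(t)\sn^{n-1}t\dd t .
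\]
By \eqref{grad} and \eqref{rep}, $\int\U^2|\partial_rw|^2\dd v_0\le\eps^2$. Integrating in $\omega$, averaging in $\rho$ and using Step 1, we obtain
\[
\int_{\Sp}(w(r,\omega)-c)^2\dd\omega\le C\big(1+\mathcal R(r)\big)\eps^2 .
\]
It remains to check that $(1+\mathcal R)\,\U^{p+1}\sn^{n-1}$ is integrable on $(1,\infty)$. Under (H0) it is $O(r^{-3})$. Under (H1), \eqref{logder} shows that the logarithmic derivative of $\U^2\sn^{n-1}$ tends to $n-1-2\gamma<0$. So $1+\mathcal R\le C(\U^2\sn^{n-1})^{-1}$, and the function is $O(\U^{p-1})$. This proves \eqref{P12}, and \eqref{P3} follows by density.
\end{proof}

\begin{proposition}\label{gap}
The spectrum of \eqref{eig} is discrete. The first eigenvalue is simple, has a positive eigenfunction, and satisfies $\mu_1\ge1$. The second satisfies $\mu_2\ge1+C_0^{-1}$.
\end{proposition}

\begin{proof}
The Rayleigh quotient of \eqref{eig} is $\|u\|_\lambda^2/\int w^2\dd\nu$. The denominator is a compact form on $\HH(M)$, by Rellich's theorem on $B_R$ and H\"older's inequality, as in \eqref{holder}, outside $B_R$. So the spectrum is discrete, and the strong maximum principle gives simplicity and positivity. Since $\D\ge0$, we have $\mu_1\ge1$. On the hyperplane $\int w\dd\nu=0$, inequality \eqref{P3} reads $\int w^2\dd\nu\le C_0\big(\|u\|_\lambda^2-\int w^2\dd\nu\big)$. The bound on $\mu_2$ follows from the min--max principle.
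\end{proof}

\section{Stability \`a la Bianchi--Egnell: proof of Theorems \ref{th1} and \ref{th2}}\label{s4}

\subsection{An auxiliary bubble and the choice of the centre}
Under (H0) set
\[
\psi=\frac2{1+r^2},\qquad\chi_0=\frac{1-r^2}{1+r^2},\qquad s=\frac{n-2}2,\qquad\bar\lambda=0 .
\]
Under (H1) fix a number $s>p\gamma$ and set
\[
\psi=\chi_0=\frac1{\cosh r},\qquad\bar\lambda=s(n-1-s).
\]
In both cases let $\chi_i=\psi\sn r\;\omega_i$ for $1\le i\le n$, and
\[
q=1+\frac2s,\qquad\beta=2s+2-n,\qquad V=\big(s(s+1)\big)^{s/2}\psi^s .
\]
Thus $V^{q-1}=s(s+1)\psi^2$ and $(q-1)s(s+1)=n+\beta$. We have $\chi_0'^{\,2}+(\psi\sn)'^{\,2}=\psi^2$, so by \eqref{omega}
\begin{equation}\label{chi}
\sum_{i=0}^n\chi_i^2=1,\qquad\sum_{i=0}^n|\nabla\chi_i|^2\le\big(n-1+J^{-2}\big)\psi^2 .
\end{equation}
Under (H0) we have $q=p$, $\beta=0$ and $V=\U$. Under (H1), the identity
\begin{equation}\label{cosh}
-\Delta_0\psi^a=a(n-1-a)\,\psi^a+a(a+1)\,\psi^{a+2}
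\end{equation}
with $a=s$ shows that $-\Delta_0V-\bar\lambda V=V^q$. Since $s>\frac{n-1}2$, we have $V\in H^1(\hn)$ and the pair $(q,\bar\lambda)$ satisfies (H1). By Theorem \ref{thB}(a), $V$ is the bubble for this pair.

Write $\E(f)=\|f\|_{\bar\lambda}^2$ and $\bar\mm=\int V^{q+1}\dd v_0$. In both cases \eqref{PS} and \eqref{gs}, applied to $(q,\bar\lambda)$, give for $f\in\HH(M)$
\begin{equation}\label{aux}
\E(f)\ge\bar\mm^{\frac{q-1}{q+1}}\|f\|_{q+1}^2,\qquad\E(f)\ge\int V^{q-1}f^2\dd v .
\end{equation}

Next we define $\Theta:[0,\infty)\to[0,\infty)$. Under (H0) it is the identity. Under (H1) we put
\[
\Theta(0)=0,\qquad\Theta(\U(r))=V(r)\ \text{ for }r\ge0,\qquad\Theta(t)=V(0)\ \text{ for }t\ge\U(0).
\]
Since $s>p\gamma$, we have $V\le C\,\U^p$. By \eqref{logder}, $\Theta'(\U)=V'/\U'$ is positive and bounded for $r>0$. So $\Theta$ is Lipschitz and nondecreasing, and it is smooth and strictly increasing on $(0,\U(0))$. In both cases the function $G=\Theta^{q+1}$ satisfies
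\begin{equation}\label{G}
G(0)=0,\qquad0\le G'(t)\le Ct^p\quad\text{for a.e. }t .
\end{equation}

Let $\mathcal I=\{0,1,\dots,n\}$ under (H0) and $\mathcal I=\{1,\dots,n\}$ under (H1). We say that a centre \emph{balances} $u\ge0$ if, after the normalization $\sigma=1$,
\begin{equation}\label{bal}
\int G(u)\,\chi_i\dd v=0\qquad\text{for all }i\in\mathcal I .
\end{equation}
Note that $\int G(\U)\chi_i\dd v_0=0$ for $i\in\mathcal I$, by oddness in $\omega$ if $i\ge1$, and by the inversion $r\mapsto1/r$ if $i=0$.

\begin{lemma}\label{lemB}
Every nonzero Lipschitz function $u\ge0$ with compact support has a balancing centre.
\end{lemma}

\begin{proof}
Consider the smooth functions
\[
(o,\sigma)\mapsto\int G(u)\log\frac{\sigma^2+d(o,x)^2}{\sigma}\dd v(x),\qquad o\mapsto\int G(u)\log\cosh d(o,x)\dd v(x),
\]
under (H0) and (H1) respectively. They tend to $+\infty$ as the centre leaves compact sets. For $\sigma\to0$ with $o$ bounded, this uses that $G(u)$ is bounded and that $\log d(o,\cdot)$ is locally integrable, locally uniformly in $o$. Since $\nabla_o\,d(o,x)=-\omega(x)$, a minimum point satisfies \eqref{bal}.
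\end{proof}

A \emph{balanced sequence} consists of manifolds $M_k$, Lipschitz functions $u_k\ge0$ with compact support in $M_k$ and $\int u_k^{p+1}\dd v=\mm$, and balancing centres $z_k$. Each $M_k$ is identified with $\Mk$ by polar coordinates about its centre. The symbols $J,\nabla,\dd v,\D,\delta,\E$ then depend on $k$, while $\U,V,\chi_i,\nu$ do not. Note that $\delta(u_k)=\|u_k\|_\lambda^2-\mm$.

\subsection{Behaviour near a bubble}

\begin{lemma}\label{lemL}
Suppose that a balanced sequence satisfies $0<\eps_k^2:=\D(u_k)\to0$. Then
\[
\liminf_{k\to\infty}\delta(u_k)/\eps_k^2>0 .
\]
\end{lemma}

\begin{proof}
Suppose not. Passing to a subsequence, we may assume that
\[
\frac{\delta(u_k)}{\eps_k^2}\to0,\qquad\frac1{\eps_k^2}\int(J-1)\,w_k^2\dd\nu\to x\in[0,1].
\]

{\bf Step 1: a priori bounds.} Let $c_k\ge0$ be the median of Lemma \ref{lemP}, so that $\int(w_k-c_k)^2\dd\nu\le C\eps_k^2$. Since $\int w_k^2\dd\nu\le\mm$ by \eqref{holder}, the $c_k$ are bounded. Formula \eqref{rep} shows that $\xi_k=\U\,(w_k-c_k)_+$ satisfies $\D(\xi_k)\le\D(u_k)$. Hence $\|\xi_k\|_\lambda^2\le C\eps_k^2$, and \eqref{PS} gives
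\begin{equation}\label{high}
\int(w_k-c_k)_+^{p+1}J\dd\nu\le C\eps_k^{p+1}.
\end{equation}
As $w_k^{p+1}\le Cw_k^2+C(w_k-c_k)_+^{p+1}$, it follows that
\begin{equation}\label{exc}
\int(J-1)\,w_k^{p+1}\dd\nu\le C\eps_k^2 .
\end{equation}
We also have $|w_k^{p+1}-c_k^{p+1}|\le C|w_k-c_k|+C(w_k-c_k)_+^{p+1}$. The normalization $\int w_k^{p+1}J\dd\nu=\mm$ therefore yields $|c_k-1|\le C\eps_k$. Consequently \eqref{P12} and \eqref{high} remain true with $c_k$ replaced by $1$, with new $C_R$, $\vartheta$ and $C$.

{\bf Step 2: compactness.} Put
\[
\varphi_k=\frac{w_k-1}{\eps_k},\qquad\zeta_k=\frac{w_k^2-1}{2\eps_k}=\varphi_k+\frac{\eps_k}2\varphi_k^2 .
\]
By Step 1, $\varphi_k$ is bounded in $L^{2n/(n-1)}_{\rm loc}(\Mk)$, and $\zeta_k-\varphi_k\to0$ in $L^1_{\rm loc}$. For a bounded vector field $Z$ with compact support, \eqref{grad} and \eqref{rep} give
\begin{equation}\label{dual}
\Big|\int\U\,\langle\nabla_0\zeta_k,Z\rangle_0\dd v_0\Big|
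\le\Big(\frac1{\eps_k^2}\int\U^2|\nabla w_k|^2\dd v\Big)^{1/2}\Big(\int Jw_k^2\,|Z|_0^2\dd v_0\Big)^{1/2}.
\end{equation}
The first factor is at most $(1-x)^{1/2}+o(1)$. By \eqref{loc}, $Jw_k^2\to1$ in $L^1_{\rm loc}$. So $\zeta_k$ is bounded in $W^{1,1}_{\rm loc}$, and along a subsequence $\varphi_k\to\varphi$ in $L^1_{\rm loc}$ and almost everywhere. The two estimates in \eqref{P12} improve this to
\[
\varphi_k\to\varphi\quad\text{in }L^2(\nu).
\]
Passing to the limit in \eqref{dual} for smooth $Z$, we find that $\varphi\in H^1_{\rm loc}(\Mk)$ and
\begin{equation}\label{lsc}
\int\U^2|\nabla_0\varphi|^2\dd v_0\le1-x .
\end{equation}
If $\varphi^L$ is the truncation of $\varphi$ at the levels $\pm L$, then $\U\varphi^L\in\HH(\Mk)$. Applying \eqref{gs} on $\Mk$ and letting $L\to\infty$, we get $\Psi:=\U\varphi\in\HH(\Mk)$ and
\begin{equation}\label{Psi}
\|\Psi\|_\lambda^2\le1-x+\int\varphi^2\dd\nu .
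\end{equation}

{\bf Step 3: the orthogonality conditions.} Let $(F,\chi)$ be either $(t^{p+1},1)$ or $(G,\chi_i)$ with $i\in\mathcal I$. By the normalization and \eqref{bal}, $\int F(u_k)\chi\dd v=\int F(\U)\chi\dd v_0$. By \eqref{G} and \eqref{exc}, replacing $\dd v$ by $\dd v_0$ on the left makes an error $O(\eps_k^2)$. Hence
\[
\int\frac{F(\U w_k)-F(\U)}{\eps_k}\,\chi\dd v_0\to0 .
\]
The integrand tends to $F'(\U)\Psi\chi$ almost everywhere. By \eqref{G} it is bounded by
\[
C\,\U^{p+1}\big(|\varphi_k|+\eps_k^{-1}(w_k-1)_+^{p+1}\big),
\]
which converges in $L^1(\dd v_0)$ by Step 2 and \eqref{high}. Therefore
\begin{equation}\label{orth}
\int\U^p\Psi\dd v_0=0,\qquad\int G'(\U)\,\Psi\chi_i\dd v_0=0\quad(i\in\mathcal I).
\end{equation}
The only element of $\mathcal N$ that satisfies \eqref{orth} is $0$. Under (H0) this holds because $\mathcal N$ is spanned by the functions $\U\chi_i$, $i\in\mathcal I$, and $G'(\U)>0$. Under (H1), if $\Psi=\U'\langle a,\omega\rangle$ with $a\in\R^n$, then \eqref{orth} gives $\int G'(\U)\,\U'\tanh r\,\langle a,\omega\rangle^2\dd v_0=0$. Since $G'(\U)\,\U'<0$, we get $a=0$.

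{\bf Step 4: expansion of the deficit.} Let $\Lambda(t)=\frac2{p+1}(t^{p+1}-1)-(t^2-1)$. From $\delta(u_k)=\eps_k^2+\int(w_k^2-1)\dd\nu$ and $\int w_k^{p+1}J\dd\nu=\int\dd\nu$, we obtain the identity
\[
\delta(u_k)=\eps_k^2-\int\Lambda(w_k)\dd\nu-\frac2{p+1}\int(J-1)\,w_k^{p+1}\dd\nu .
\]
We have $\Lambda(1)=\Lambda'(1)=0$ and $\Lambda''(t)=2pt^{p-1}-2$. So for each $\theta>0$ and all $t\ge0$,
\[
\Lambda(t)\le(p-1+\theta)(t-1)^2+C_\theta(t-1)_+^{p+1},\qquad t^{p+1}\le(1+\theta)t^2+C_\theta(t-1)_+^{p+1}.
\]
We divide the identity by $\eps_k^2$, use \eqref{high}, and let $k\to\infty$ and then $\theta\to0$. This gives
\[
1\le(p-1)\int\varphi^2\dd\nu+\frac{2x}{p+1}.
\]
On the other hand, Theorem \ref{thB}(b), \eqref{orth} and \eqref{Psi} give
\[
p\int\varphi^2\dd\nu\le\|\Psi\|_\lambda^2\le1-x+\int\varphi^2\dd\nu .
\]
Since $\frac2{p+1}<1$, these force $x=0$, $(p-1)\int\varphi^2\dd\nu=1$, and equality in Theorem \ref{thB}(b). Thus $\Psi$ is a nonzero element of $\mathcal N$ satisfying \eqref{orth}, which contradicts Step 3.
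\end{proof}

\subsection{Non-quantitative stability}

\begin{lemma}\label{lemG}
If a balanced sequence satisfies $\delta(u_k)\to0$, then $\D(u_k)\to0$.
\end{lemma}

\begin{proof}
It suffices to prove the claim along a subsequence. Put $f_k=\Theta(u_k)$.

{\bf Step 1: $f_k$ is almost extremal for \eqref{aux}.} We claim that
\begin{equation}\label{alm}
\E(f_k)\to\bar\mm,\qquad\int f_k^{q+1}\dd v\to\bar\mm .
\end{equation}
Under (H0) this is the hypothesis, so assume (H1). By \eqref{PSz}, $\mm\le\|u_k^*\|_\lambda^2\le\|u_k\|_\lambda^2\to\mm$. Hence
\[
\|\nabla u_k\|_2^2-\|\nabla_0u_k^*\|_2^2\to0 .
\]
By Theorem \ref{thB}(c), the $H^1$ distance from $u_k^*$ to the translates of $\U$ tends to $0$. Since rearrangement is a contraction in $L^2$, it follows that $u_k^*\to\U$ in $L^2(\hn)$. The norms $\|u_k^*\|_\lambda$ converge to $\|\U\|_\lambda$, so the convergence holds in $H^1(\hn)$. Now $\Theta$ is Lipschitz, and $\Theta'$ is continuous at $\U(r)$ for every $r>0$. Therefore
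\begin{equation}\label{fstar}
f_k^*=\Theta(u_k^*)\to V\quad\text{in }H^1(\hn).
\end{equation}
Let $L$ be the Lipschitz constant of $\Theta$, and let $\Xi(t)=\int_0^t(L^2-\Theta'^2)^{1/2}$. We apply \eqref{PSz} to $\Theta(u_k)$ and to $\Xi(u_k)$. Since $\Theta'^2+\Xi'^2=L^2$, we obtain
\[
0\le\|\nabla f_k\|_2^2-\|\nabla_0f_k^*\|_2^2\le L^2\big(\|\nabla u_k\|_2^2-\|\nabla_0u_k^*\|_2^2\big)\to0 .
\]
Together with \eqref{fstar}, this proves \eqref{alm}.

{\bf Step 2: first and second variation.} Let $\chi$ be one of the functions $\chi_i$ or $\chi_i^2$, $0\le i\le n$. Then $|\chi|\le1$ and $|\nabla\chi|\le C\psi$. By the second inequality in \eqref{aux}, $\int f_k^2\psi^2\dd v$ is bounded, and so is $\E(f_k\chi)$. Consider
\[
F_k(t)=\E\big(f_k(1+t\chi)\big)-\bar\mm^{\frac{q-1}{q+1}}\|f_k(1+t\chi)\|_{q+1}^2,\qquad|t|\le\tfrac12 .
\]
These functions are nonnegative and bounded in $C^3$, and $F_k(0)\to0$. Hence $F_k'(0)\to0$ and $\liminf F_k''(0)\ge0$.

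Denote the bilinear form of $\E$ by the same letter. For $\chi=\chi_i^2$, the relation $F_k'(0)\to0$ reads $\E(f_k,f_k\chi_i^2)=\int f_k^{q+1}\chi_i^2\dd v+o(1)$. Since $\E(f\chi_i)=\E(f,f\chi_i^2)+\int f^2|\nabla\chi_i|^2\dd v$, we get
\begin{equation}\label{first}
\E(f_k\chi_i)=\int f_k^{q+1}\chi_i^2\dd v+\int f_k^2|\nabla\chi_i|^2\dd v+o(1),\qquad0\le i\le n .
\end{equation}
For $i\in\mathcal I$ we have $\int f_k^{q+1}\chi_i\dd v=0$ by \eqref{bal}. With $\chi=\chi_i$, the relation $\liminf F_k''(0)\ge0$ then reads
\begin{equation}\label{second}
\E(f_k\chi_i)\ge q\int f_k^{q+1}\chi_i^2\dd v-o(1),\qquad i\in\mathcal I .
\end{equation}

{\bf Step 3: the function $\chi_0$ under {\rm(H1)}.} Here $\chi_0=\psi$ is not balanced, and we use symmetrization instead. By \eqref{cosh} with $a=s+1$, the positive function $\psi^{s+1}$ is annihilated by $-\Delta_0-\bar\lambda+\beta-qV^{q-1}$. So this operator is nonnegative on $\hn$. Let $h_k=f_k\chi_0$, which is bounded in $L^{q+1}$. Using in turn \eqref{PSz}, this nonnegativity, \eqref{fstar} and the Hardy--Littlewood inequality, we find
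\begin{equation}\label{zero}
\begin{split}
\E(h_k)+\beta\int h_k^2\dd v&\ge q\int V^{q-1}(h_k^*)^2\dd v_0=q\int(f_k^*)^{q-1}(h_k^*)^2\dd v_0+o(1)\\
&\ge q\int f_k^{q+1}\chi_0^2\dd v+o(1).
\end{split}
\end{equation}

{\bf Step 4: summation.} We add the inequalities \eqref{second}, together with \eqref{zero} under (H1), and insert \eqref{first} and \eqref{chi}. Recalling that $\beta=0$ under (H0), we get in both cases
\[
(q-1)\,\bar\mm\le\int f_k^2\psi^2\big(n+\beta-1+J^{-2}\big)\dd v+o(1).
\]
Multiply by $s(s+1)$, and use $J^{-2}\dd v\le\dd v_0$ and the second inequality in \eqref{aux}. This gives
\[
(n+\beta)\,\bar\mm\le(n+\beta-1)\,\E(f_k)+\int V^{q-1}f_k^2\dd v_0+o(1).
\]
By \eqref{alm}, $\liminf\int V^{q-1}f_k^2\dd v_0\ge\bar\mm$. Also $\int f_k^{q+1}\dd v_0\le\bar\mm+o(1)$. Hence
\[
\int\Big(\frac2{q+1}f_k^{q+1}+\frac{q-1}{q+1}V^{q+1}-V^{q-1}f_k^2\Big)\dd v_0\le o(1).
\]
By Young's inequality the integrand is nonnegative, and it vanishes only where $f_k=V$. So along a subsequence $f_k\to V$ almost everywhere, and thus $u_k\to\U$ almost everywhere. Fatou's lemma gives $\liminf\int\U^{p-1}u_k^2\dd v_0\ge\mm$. Therefore
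\[
0\le\D(u_k)=\mm+\delta(u_k)-\int\U^{p-1}u_k^2\dd v_0\le o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
The first inequality is in Lemma \ref{lemD}. If the second fails for every $C$, there are manifolds $M_k$ and functions $u_k\in\HH(M_k)$ with
\[
\min_z\D_z(u_k)>k\,\delta(u_k).
\]
By continuity we may take $u_k\in C_c^\infty(M_k)$. Both sides are homogeneous of degree two and unchanged when $u_k$ is replaced by $|u_k|$. So we may assume that $u_k\ge0$ is Lipschitz with compact support and that $\int u_k^{p+1}\dd v=\mm$. Choose balancing centres by Lemma \ref{lemB}. At these centres,
\[
k\,\delta(u_k)<\D(u_k)\le\|u_k\|_\lambda^2=\mm+\delta(u_k).
\]
Hence $\delta(u_k)\to0$, and Lemma \ref{lemG} gives $\D(u_k)\to0$. But $\delta(u_k)/\D(u_k)<1/k$, which contradicts Lemma \ref{lemL}.\qed

\subsection{Proof of Theorem \ref{th2}}
Fix $z$ and write $u=c\,\Phi_z+u^\perp$, orthogonally in $\HH(M)$. Then
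\[
\D_z(u)=\big(1-\mu_1^{-1}\big)\|c\,\Phi_z\|_\lambda^2+\D_z(u^\perp)\le\big(1-\mu_1^{-1}\big)\|u\|_\lambda^2+\|u^\perp\|_\lambda^2 .
\]
Conversely, $\D_z(u)\ge(1-\mu_1^{-1})\|u\|_\lambda^2$ by the definition of $\mu_1$. By Proposition \ref{gap},
\[
\D_z(u)\ge\D_z(u^\perp)\ge\big(1-\mu_2^{-1}\big)\|u^\perp\|_\lambda^2\ge(1+C_0)^{-1}\|u^\perp\|_\lambda^2 .
\]
So the expression in braces lies between $\D_z(u)$ and $(2+C_0)\D_z(u)$, and Theorem \ref{th1} completes the proof.\qed

\section{Stability of the geometry: proof of Theorem \ref{th3}}\label{s5}

By Theorem \ref{th1}, $\D(u)\le C\delta(u)$ at the chosen centre. Thus \eqref{g1} follows from \eqref{P3}.

Let $c$ attain the infimum in \eqref{P3}. Since $1-J^{-1}\le\min\{1,J-1\}$,
\[
c^2\int(1-J^{-1})\dd\nu\le2\int(J-1)w^2\dd\nu+2\int(w-c)^2\dd\nu\le C\,\D(u).
\]
Moreover $\|u\|_\lambda^2=\D(u)+\int w^2\dd\nu\le C\,\D(u)+2\mm c^2$. Multiplying this by $\int(1-J^{-1})\dd\nu\le\mm$ gives \eqref{g2}.

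For \eqref{g3}, put $K=-\Ric(\partial_r,\partial_r)-(n-1)\kappa\ge0$, and let primes denote $\partial_r$. The trace of the Riccati equation for $\nabla^2r$ is
\[
\eta'+2\eta\ct r+|\mathcal A|^2=K .
\]
Since $\mathcal A\ge0$, we have $|\mathcal A|^2\le\eta^2$. Using $J'=\eta J$, we obtain
\[
\big(J'\sn^2r\big)'=J\big(\eta'+\eta^2+2\eta\ct r\big)\sn^2r\ge K\sn^2r .
\]
Hence $J'\sn^2r\ge\mathcal K_R(o,\omega)$ for $r\ge R$, and $J\ge1+C_R^{-1}\mathcal K_R(o,\omega)$ for $r\ge R+1$. So on $\{r\ge R+1\}$ we have $\min\{1,\mathcal K_R\}\le C_R(1-J^{-1})$. Integrating with respect to $\nu$ and using \eqref{g2} proves \eqref{g3}.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}.}
We have
\[
\inf_{u\ne0}\frac{\delta(u)}{\|u\|_\lambda^2}=1-\frac S{S(M)},\qquad\inf_{u\ne0}\frac{\D_o(u)}{\|u\|_\lambda^2}=1-\frac1{\mu_1(o)} .
\]
Take the infimum over $u$ in Theorem \ref{th1}, after dividing by $\|u\|_\lambda^2$, and in \eqref{g3}.\qed

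\section{Applications to almost critical points and to the fast diffusion flow}\label{s6}

\subsection{Stability from the Euler--Lagrange point of view}
Let $I(u)=\frac12\|u\|_\lambda^2-\frac1{p+1}\int_M|u|^{p+1}\dd v$, and let $I_0=\frac{p-1}{2(p+1)}\mm$ be the energy of the bubble on $\Mk$. The next statement is an analogue of the one-bubble estimates in \cite{CFM,BGKM}.

\begin{corollary}
Assume {\rm(H0)} or {\rm(H1)}. If $u\in\HH(M)$ and $\mm/2\le\|u\|_\lambda^2\le2\mm$, then
\[
\dist(u,\mathcal Z(M))^2+\min_z\D_z(u)\le C\Big(\big(I(u)-I_0\big)_++\|I'(u)\|_{\HH(M)'}^2\Big).
\]
\end{corollary}

\begin{proof}
Let $a=\|u\|_\lambda^2$, $b=\int|u|^{p+1}\dd v$, $e=(I(u)-I_0)_+\le\mm$ and $\Gamma=\|I'(u)\|_{\HH(M)'}$. Then $|a-b|\le C\Gamma$. The left-hand side is bounded, so we may assume that $\Gamma$ is small, and hence that $b\ge\mm/4$. From $Sb^{2/(p+1)}\le a\le b+C\Gamma$ we get $\mm-b\le C\Gamma$. From
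\[
I(u)-I_0=\frac{p-1}{2(p+1)}(b-\mm)+\frac{a-b}2
\]
we get $b-\mm\le C(e+\Gamma)$. Finally,
\[
\delta(u)=2\big(I(u)-I_0\big)+\Big(\frac{2b+(p-1)\mm}{p+1}-Sb^{\frac2{p+1}}\Big)\le2e+C(b-\mm)^2\le C(e+\Gamma^2),
\]
because the bracket vanishes to second order at $b=\mm$. Now apply Theorems \ref{th1} and \ref{th2}.
\end{proof}

The energy term cannot be dropped. Under (H1) with $p<2^\star-1$, the ground state of a space of constant curvature slightly below $-1$ has $I'(u)=0$ and $\delta(u)>0$.

\subsection{Extinction time of the fast diffusion flow}
Assume (H0) or (H1) with $\lambda=0$, and put $m=1/p$. Let $\varrho\ge0$ solve $\partial_t\varrho=\Delta\varrho^m$ on $M\times(0,T)$, where $T$ is the extinction time; see \cite{BGV} for the existence theory. We assume that $\varrho(0)\in L^{m+1}(M)$, that $\varrho^m(t)\in\HH(M)$ for a.e.\ $t$, and that the energy inequality
\[
\int_M\varrho^{m+1}(t_2)\dd v+(m+1)\int_{t_1}^{t_2}\|\nabla\varrho^m\|_2^2\dd t\le\int_M\varrho^{m+1}(t_1)\dd v
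\]
holds for $0\le t_1<t_2<T$. Let
\[
T_0=\frac{\|\varrho(0)\|_{m+1}^{1-m}}{(1-m)S}.
\]
This is the extinction time of the separable solution on $\Mk$ with the same $L^{m+1}$ norm.

\begin{corollary}
We have $T\le T_0$ and
\[
\int_0^T\frac{\min_z\D_z(\varrho^m(t))}{\|\varrho^m(t)\|_{p+1}^2}\dd t\le C\,(T_0-T).
\]
\end{corollary}

\begin{proof}
The function $Y(t)=\|\varrho(t)\|_{m+1}^{1-m}$ is nonincreasing. By the energy inequality, for a.e.\ $t$,
\[
-Y'\ge(1-m)\frac{\|\nabla\varrho^m\|_2^2}{\|\varrho^m\|_{p+1}^2}=(1-m)\Big(S+\frac{\delta(\varrho^m)}{\|\varrho^m\|_{p+1}^2}\Big).
\]
Integrate over $(0,T)$ and apply Theorem \ref{th1}.
\end{proof}

Thus a solution that lives almost as long as possible is close to a bubble at most times. By Theorem \ref{th3}, the manifold is then close to $\Mk$ around the centre of that bubble.

\end{document}
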